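\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Nonuniformly elliptic Hodge theory]
{Supremum estimates and Hodge theorems\\
for nonuniformly elliptic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the nonlinear Hodge theorem on closed Riemannian manifolds,
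in every degree, without uniform ellipticity. It applies to all
superlinear elliptic integrands with monotone density, however slowly
or rapidly they grow. The underlying supremum estimate also gives
smooth minimizing connections and maps for energies of any
superconformal growth whose ellipticity ratio is bounded below.
In addition, we show that every minimizer of the exponential
Yang--Mills functional is smooth in a suitable gauge.
\end{abstract}

\maketitle

\section{Introduction}

Let \((M^n,g)\), \(n\geq2\), be a closed connected Riemannian manifold.
By an \emph{integrand} we mean a smooth even function \(\Phi\) on
\(\R\) with \(\Phi(0)=0\) and \(\Phi''>0\). Its \emph{density} is
\(\rho(t)=\Phi'(t)/t\). The energy of a \(k\)-form \(\omega\) is
\[
\En(\omega)=\int_M\Phi(|\omega|)\,dV_g.
\]
The critical points of \(\En\) in a de Rham class solve the nonlinear
Hodge equations
\begin{equation}\label{eq:hodge}
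d\omega=0,\qquad \delta\bigl(\rho(|\omega|)\omega\bigr)=0.
\end{equation}
This system is elliptic. It is uniformly elliptic when the ratio
\[
i(t)=\frac{t\Phi''(t)}{\Phi'(t)}
\]
stays between two positive constants.

The basic problem of nonlinear Hodge theory is whether every
cohomology class contains a smooth solution of \eqref{eq:hodge}.
In their work on a conjecture of Bers, Sibner--Sibner \cite{SS}
answered it for \(1\)-forms when \(\rho\) and \(\Phi''\) are bounded
above and away from zero. Uhlenbeck \cite{U1} proved the regularity
theorem needed in higher degree, for densities of power growth.
Hamburger \cite{Ham} treated all growth exponents \(1<p<\infty\)
on manifolds. Beck--Stroffolini \cite{BS} and Sil \cite{Sil} studied
systems of \(p\)-growth with rough coefficients. All these results
assume uniform ellipticity. Without it, truncation of the density
still produces solutions in small classes. To reach large classes,
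one has to exclude that \(\sup|\omega|\) becomes infinite.

More is known when \(\omega\) is the gradient of a function or of a
Euclidean-valued map. Lieberman \cite{Lie} proved regularity for
scalar minimizers of the exponential energy, and Jin--Zhang \cite{JZ}
obtained gradient estimates for them on manifolds.
Marcellini \cite{Mar}, Marcellini--Papi \cite{MP} and
Beck--Mingione \cite{BM} proved Lipschitz bounds for systems of
general growth, under pointwise conditions that limit the ellipticity
ratio in terms of the growth of \(\Phi\). These papers do not cover
forms of degree \(2\leq k\leq n-2\).

The same problem arises for the curvature \(\omega=F_A\) of a
connection and for the differential \(\omega=du\) of a map between
manifolds. For power growth, see Sacks--Uhlenbeck \cite{SU},
Otway \cite{Ot}, Hong--Tian--Yin \cite{HTY} and the recent work of
Chan--Fu--Hong \cite{CFH}. For the exponential energy of maps, see
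Eells--Lemaire \cite{EL} and Duc \cite{Duc}.
Matsuura--Urakawa \cite{MU} found a H\"older continuous minimizer of
the exponential Yang--Mills functional. We know of no earlier proof
that it is smooth.

Here we solve the problem for superlinear integrands,
\begin{equation}\label{eq:superlinear}
\lim_{t\to\infty}\Phi'(t)=\infty,
\end{equation}
subject only to the condition that, for some \(m>0\),
\begin{equation}\label{eq:mild}
\int_1^\infty\bigl(t\Phi'(t)\bigr)^m\min\{\Phi''(t),1\}\,dt=\infty.
\end{equation}

\begin{theorem}\label{thm:hodge}
Let \(\Phi\) be an integrand satisfying \eqref{eq:superlinear} and
\eqref{eq:mild}. Then, for every \(k\), each class in \(H^k(M;\R)\)
contains exactly one smooth solution of \eqref{eq:hodge}.
This solution minimizes \(\En\) in its class.
\end{theorem}

\begin{remark}\label{rem:mild}
Assume \eqref{eq:superlinear}, and write \(\mu=t\Phi'(t)\).
Condition \eqref{eq:mild} holds as soon as \emph{one} of the bounds
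\[
i\geq\mu^{-a}\qquad\text{or}\qquad i\leq\mu^{a}
\]
holds for some \(a>0\) and all large \(t\). Indeed, with \(m=a+1\),
the function integrated in \eqref{eq:mild} is eventually at least
\(1\) in the first case and at least \(\Phi''\) in the second.
Since \(i=1+t\rho'/\rho\), this includes every density that is monotone
for large \(t\). We do not know whether \eqref{eq:mild} can be
omitted for the remaining, strongly oscillating integrands.
\end{remark}

Theorem~\ref{thm:hodge} follows from an estimate for bundle-valued
forms. Let \(E\to M\) be a Euclidean vector bundle. Given
\(\kappa\in[0,1]\) and \(K,\Lambda>0\), consider a smooth metric
connection \(A\) and a smooth \(E\)-valued \(k\)-form \(\omega\) with
\begin{equation}\label{eq:system}
\begin{gathered}
d_A\omega=0,\qquad \delta_A\bigl(\rho(|\omega|)\omega\bigr)=0,\\
|F_A|\leq K(1+|\omega|)^{2\kappa},\qquad \En(\omega)\leq\Lambda.
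\end{gathered}
\end{equation}
For \(\kappa>0\) we shall assume
\begin{equation}\label{eq:superconformal}
\inf_{t>0}i(t)>0,\qquad
\lim_{t\to\infty}\frac{\Phi(t)}{t^{n\kappa}}=\infty.
\end{equation}
The first of these conditions implies \eqref{eq:superlinear} and
\eqref{eq:mild}. It holds for every nondecreasing density.

\begin{theorem}\label{thm:estimate}
Assume \eqref{eq:superlinear} and \eqref{eq:mild} if \(\kappa=0\), and
\eqref{eq:superconformal} if \(\kappa>0\). Then every smooth solution
of \eqref{eq:system} satisfies
\[
\sup_M|\omega|\leq C,
\]
where \(C\) depends only on \((M,g)\), the rank of \(E\), \(\Phi\),
\(\kappa\), \(K\) and \(\Lambda\).
\end{theorem}

The values \(\kappa=1/2\) and \(\kappa=1\) lead to the following
existence theorem. It requires no upper bound on \(\Phi\) or on \(i\).

\begin{theorem}\label{thm:existence}
Let \(\Phi\) be an integrand with \(\inf i>0\).
\begin{enumerate}
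\item If \(\Phi(t)/t^{n/2}\to\infty\), then on every principal bundle
over \(M\) with compact structure group, \(\En(F_A)\) attains its
minimum among smooth connections.
\item If \(\Phi(t)/t^n\to\infty\), then in every homotopy class of
maps from \(M\) to a closed Riemannian manifold \(N\), \(\En(du)\)
attains its minimum among smooth maps.
\end{enumerate}
\end{theorem}

For example, any unbounded nondecreasing density is allowed for
connections on four-manifolds. The growth conditions cannot be
dropped; see Remark~\ref{rem:sharp}. For the exponential integrand we
also prove regularity of all minimizers.

\begin{theorem}\label{thm:exp}
Let \(P\to M\) be a principal bundle with compact structure group,
and let \(A\) be a \(W^{1,q}\) connection on \(P\), where \(q>n\).
Suppose that either
\begin{enumerate}
\item \(A\) minimizes \(\int_Me^{|F_A|^2/2}\,dV_g\) among \(W^{1,q}\)
connections, or
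\item \(e^{|F_A|^2/2}|F_A|^2\in L^1\) and
\(\delta_A(e^{|F_A|^2/2}F_A)=0\) in the sense of distributions.
\end{enumerate}
Then a \(W^{2,q}\) gauge transformation makes \(A\) smooth.
\end{theorem}

In Section~\ref{sec:bochner} we combine a Bochner identity with local
potentials, and bound the energy above a level by the energy in a
single layer. Section~\ref{sec:integrability} uses this inequality to
prove higher integrability. In Section~\ref{sec:sup} we carry out
De Giorgi's iteration inside one well-chosen layer; this is the only
use of \eqref{eq:mild}. Section~\ref{sec:local} treats local
regularity of weak solutions, and the existence theorems are proved
in Section~\ref{sec:existence}.

\section{A Bochner identity and an energy inequality}\label{sec:bochner}

Integrals over \(M\) are taken with respect to \(dV_g\), and \(|U|\)
is the volume of a set \(U\). We identify vectors with \(1\)-forms.
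For a form \(\omega\), write
\[
t=|\omega|,\quad \rho=\rho(t),\quad \sigma=\rho\omega,\quad
s=|\sigma|=\Phi'(t),\quad \mu=st=\ip{\sigma}{\omega}.
\]
Where \(\omega\neq0\), put
\[
\nu=\frac\omega t,\qquad \tau=\log\mu,\qquad
\vartheta=\frac{i(t)}{1+i(t)}\in(0,1).
\]
We regard \(\vartheta\) as a function of \(\tau\). Then
\begin{equation}\label{eq:split}
d\log s=\vartheta\,d\tau,\qquad d\log t=(1-\vartheta)\,d\tau.
\end{equation}
For an integer \(j\geq0\), let \(t_j\) and \(s_j\) be the values of
\(t\) and \(s\) at which \(\mu=e^j\), and let \(M_j=\{\mu>e^j\}\).
By \eqref{eq:split},
\begin{equation}\label{eq:levels}
t_j\leq t_{j+1}\leq e\,t_j,\qquad s_j\leq s_{j+1}\leq e\,s_j.
\end{equation}

If \(\kappa=0\), set \(\vartheta_0=1/2\). If \(\kappa>0\), let
\(\vartheta_0\in(0,1/2]\) be a lower bound for \(\vartheta\).
The constants in this section depend only on \((M,g)\), the rank of
\(E\), \(K\) and \(\vartheta_0\).

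\subsection{A Bochner identity}

Write the Weitzenb\"ock formula as
\(d_A\delta_A+\delta_Ad_A=\nabla^*\nabla+\mathcal R\), where
\(|\mathcal R|\leq C(1+|F_A|)\). Define a vector field \(Z\) by
\begin{equation}\label{eq:Z}
\ip ZX=\ip{\nabla_X\omega}{\omega}-\ip{X\wedge\omega}{d_A\omega}
+\ip{\iota_X\omega}{\delta_A\omega}.
\end{equation}
The following identity goes back to Uhlenbeck \cite{U1}. For
exponentially harmonic functions it is \cite[Lemma~2.3]{JZ}.

\begin{lemma}\label{lem:bochner}
Every smooth \(E\)-valued form satisfies
\begin{align}
\divg Z&=|\nabla\omega|^2-|d_A\omega|^2-|\delta_A\omega|^2
+\ip{\mathcal R\omega}{\omega},\label{eq:divZ}\\
\rho\divg Z+\ip Z{\nabla\rho}
&=\ip{\nabla\sigma}{\nabla\omega}-\ip{d_A\sigma}{d_A\omega}
-\ip{\delta_A\sigma}{\delta_A\omega}+\ip{\mathcal R\omega}{\sigma}.
\label{eq:bochner}
\end{align}
Moreover,
\(\ip{\nabla\sigma}{\nabla\omega}\geq\min\{\rho,\Phi''\}|\nabla\omega|^2\).
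\end{lemma}

\begin{proof}
The divergences of the three terms in \eqref{eq:Z} are
\[
|\nabla\omega|^2-\ip{\nabla^*\nabla\omega}{\omega},\quad
-|d_A\omega|^2+\ip{\delta_Ad_A\omega}{\omega},\quad
-|\delta_A\omega|^2+\ip{d_A\delta_A\omega}{\omega}.
\]
Their sum gives \eqref{eq:divZ}. Identity \eqref{eq:bochner} follows
by taking \(X=\nabla\rho\) in \eqref{eq:Z} and using the product rules
for \(\nabla\sigma\), \(d_A\sigma\) and \(\delta_A\sigma\). Finally, the
derivative of \(\xi\mapsto\rho(|\xi|)\xi\) is symmetric, and each of
its eigenvalues is \(\rho\) or \(\Phi''\).
\end{proof}

A \emph{weight of height \(j\)} is a function
\(\psi(\tau)=\int_{-\infty}^\tau\psi'\), where \(\psi'\geq0\) is a
specified bounded Borel function that vanishes outside \((j,j+1)\).
We use the same symbols for the compositions with \(\tau\). These
vanish outside \(M_j\), and \(\nabla\psi=\psi'\nabla\tau\) almost
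everywhere.

\begin{lemma}\label{lem:caccioppoli}
For every solution of \eqref{eq:system} and every weight \(\psi\),
\begin{equation}\label{eq:caccioppoli}
\int_M\psi'\mu\left(\vartheta|\iota_{\nabla\tau}\nu|^2
+(1-\vartheta)|d\tau\wedge\nu|^2\right)
\leq C\int_M\psi\mu(1+t)^{2\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bochner} gives
\(\divg(\rho Z)\geq-C\mu(1+t)^{2\kappa}\). Since
\(\delta_A\sigma=0\), we have
\[
\delta_A\omega=\iota_{\nabla\log\rho}\,\omega
=(2\vartheta-1)\iota_{\nabla\tau}\omega
\]
where \(\omega\neq0\). Hence
\[
\ip{\rho Z}{\nabla\tau}
=\mu\left((1-\vartheta)|\nabla\tau|^2
+(2\vartheta-1)|\iota_{\nabla\tau}\nu|^2\right).
\]
Now use
\(|\nabla\tau|^2=|\iota_{\nabla\tau}\nu|^2+|d\tau\wedge\nu|^2\)
and integrate \(\divg(\psi\rho Z)\) over \(M\).
\end{proof}

\subsection{Local potentials}

We recall Uhlenbeck's gauge theorem \cite[Theorem~1.3]{U2},
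\cite[Theorem~6.1]{We}. Fix \(q>n\) and a compact group. If a
\(W^{1,q}\) connection on the Euclidean unit ball has sufficiently
small \(\|F\|_{L^q}\), then in some \(W^{2,q}\) gauge it equals
\(d+\Gamma\), with
\begin{equation}\label{eq:gauge}
\delta_0\Gamma=0,\qquad
\|\Gamma\|_{L^\infty}+\|\Gamma\|_{W^{1,q}}\leq C\|F\|_{L^q}.
\end{equation}
Here and below, \(\delta_0\) is the Euclidean codifferential. Set
\[
[\alpha]_{x,r}=\left(r^{-n}\int_{B_r(x)}|\alpha|^{4n}\right)^{1/(4n)},
\qquad [\alpha]_r=\sup_{x\in M}[\alpha]_{x,r}.
\]

\begin{lemma}\label{lem:potential}
There is \(r_0>0\) with the following property. Suppose that
\eqref{eq:system} holds and that
\begin{equation}\label{eq:scale}
T\geq1,\qquad r=r_0T^{-\kappa},\qquad[\omega]_r\leq T.
\end{equation}
If \(\alpha\) is a smooth \(E\)-valued form on
\(\overline{B_r(x)}\) with \(d_A\alpha=0\), then
\(\alpha=d_Aa+f\) on \(B_{r/2}(x)\), where \(a\in C^1\) and
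\[
r^{-1}|a|+|f|\leq C[\alpha]_{x,r}.
\]
For forms of degree zero we take \(a=0\).
\end{lemma}

\begin{proof}
Identify \(B_r(x)\) with the unit ball by rescaled normal coordinates.
In these coordinates,
\[
\|F_A\|_{L^{2n}}\leq Cr^2T^{2\kappa}=Cr_0^2.
\]
For small \(r_0\), \eqref{eq:gauge} provides a \(C^1\) orthonormal
frame in which \(|\Gamma|\leq1\). In this frame,
\(|d\alpha|=|\Gamma\wedge\alpha|\leq C|\alpha|\).

Let \(\eta\) be a cutoff equal to \(1\) on the ball of radius \(1/2\),
and let \(G\) be the Newtonian kernel. On that ball,
\[
\alpha=da+\delta_0\bigl(G*d(\eta\alpha)\bigr),\qquad
a=\delta_0\bigl(G*(\eta\alpha)\bigr).
\]
Since \(|\nabla G(z)|\leq C|z|^{1-n}\), H\"older's inequality bounds
both \(a\) and \(\delta_0(G*d(\eta\alpha))\) by
\(C\|\alpha\|_{L^{4n}}\). Put
\(f=\delta_0(G*d(\eta\alpha))-\Gamma\wedge a\) and scale back.
\end{proof}

\subsection{The energy above a level}

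With \(r\) as in \eqref{eq:scale}, define
\[
\eps_j=\frac{[\omega]_r}{t_j}+\frac{[\sigma]_r}{s_j}
\quad\text{if }\kappa=0,\qquad
\eps_j=\frac{[\omega]_r}{t_j}\quad\text{if }\kappa>0.
\]

\begin{proposition}\label{prop:energy}
There is \(\eps_*>0\) such that, if \eqref{eq:system} and
\eqref{eq:scale} hold and \(\eps_j\leq\eps_*\), then every weight of
height \(j\) satisfies
\begin{equation}\label{eq:energy}
\left(\int_M\psi\mu\right)^2
\leq C\eps_j^2r^2\int_M\psi'\mu\int_M\psi\mu(1+t)^{2\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Split \(\psi\) into weights \(\psi_1+\psi_2\), where
\(\psi_1'=\psi'\mathbf 1_{\{\vartheta\geq\vartheta_0\}}\).
If \(\kappa>0\), then \(\psi_2=0\). Choose a partition of unity
\(\{\eta_l\}\), supported in balls \(B_{r/2}(x_l)\), with
\(\sum_l|\nabla\eta_l|\leq C/r\).

On each ball write \(\omega=d_Aa_l+f_l\) as in
Lemma~\ref{lem:potential}. Testing \(\delta_A\sigma=0\) with
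\(\eta_l\psi_1a_l\) gives
\[
\int_M\eta_l\psi_1\mu
=\int_M\psi_1\ip{\sigma}{\eta_lf_l-d\eta_l\wedge a_l}
-\int_M\eta_l\psi_1'\ip{\iota_{\nabla\tau}\sigma}{a_l}.
\]
We sum over \(l\) and use \(s\leq\mu/t_j\) on \(M_j\). This yields
\begin{equation}\label{eq:first}
\int_M\psi_1\mu\leq C\eps_j\int_M\psi_1\mu
+C\eps_jr\int_M\psi_1'\mu|\iota_{\nabla\tau}\nu|.
\end{equation}

If \(\kappa=0\), orient each ball and repeat the argument with the
closed form \(*\sigma\) and the coclosed form \(*\omega\). Since
\(\ip{*\omega}{*\sigma}=\mu\),
\(|\iota_X{*\omega}|=|X\wedge\omega|\), and \(t\leq\mu/s_j\) on
\(M_j\), we get
\begin{equation}\label{eq:second}
\int_M\psi_2\mu\leq C\eps_j\int_M\psi_2\mu
+C\eps_jr\int_M\psi_2'\mu|d\tau\wedge\nu|.
\end{equation}

For small \(\eps_*\), the first terms on the right of
\eqref{eq:first} and \eqref{eq:second} can be absorbed. We have
\(\vartheta\geq\vartheta_0\) where \(\psi_1'>0\), and
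\(1-\vartheta\geq1/2\) where \(\psi_2'>0\). The Cauchy--Schwarz
inequality and \eqref{eq:caccioppoli} now give \eqref{eq:energy}.
\end{proof}

\section{A higher integrability estimate}\label{sec:integrability}

In this section and the next, \(\Phi\) satisfies the hypotheses of
Theorem~\ref{thm:estimate}. As in \cite{SS}, existence will come from
truncating the integrand, so we need estimates that are uniform under
truncation.

Fix \(p=20n+3\). For \(L\geq1\), choose a smooth function \(i_L\) that
equals \(i\) on \((0,L]\), equals \(p-1\) on \([L+1,\infty)\), and
lies between these two functions everywhere. Define an integrand
\(\Phi_L\) by
\[
\Phi_L=\Phi\ \text{ on }[0,L],\qquad t\Phi_L''=i_L\Phi_L',
\]
and put \(\Phi_\infty=\Phi\). One value of \(\vartheta_0\) serves for
all \(L\), so the constants of Section~\ref{sec:bochner} do not depend
on \(L\).

For \(t\geq4L\) we have
\[
\Phi_L(t)\geq\frac t2\Phi_L'\Bigl(\frac t2\Bigr)
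\geq\frac t2\Phi'(L)\Bigl(\frac t{4L}\Bigr)^{p-1}
\geq\Phi(L)\Bigl(\frac t{4L}\Bigr)^p.
\]
It follows that
\(t^{-n\kappa}\Phi_L(t)\geq4^{-n}L^{-n\kappa}\Phi(L)\) for all
\(t\geq L\). Also, \(\Phi_L'\) is increasing and agrees with \(\Phi'\)
on \([0,L]\). Thus, along any sequence of pairs \((L,t)\) with
\(L\to\infty\),
\begin{equation}\label{eq:uniform}
\Phi_L'(t)\to\infty\iff t\to\infty
\implies t^{-n\kappa}\Phi_L(t)\to\infty.
\end{equation}

An \emph{\(L\)-solution} is a smooth solution of \eqref{eq:system} for
the integrand \(\Phi_L\). The notation of Section~\ref{sec:bochner}
then refers to \(\Phi_L\). Constants may now depend on all the data in
Theorem~\ref{thm:estimate}, but not on \(L\).

\begin{proposition}\label{prop:decay}
For every \(D\geq4n+1\) there are \(C_D\) and \(L_D\) such that every
\(L\)-solution with \(L_D\leq L\leq\infty\) satisfies
\[
|M_j|\leq C_De^{-Dj},\qquad j=0,1,2,\ldots.
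\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence of \(L\)-solutions with \(L\to\infty\)
and \(\sup_je^{Dj}|M_j|\to\infty\). We suppress the index of this
sequence. Each solution is bounded, so the supremum is attained at
some \(j\). Then \(j\to\infty\), \(|M_j|>0\), and
\begin{equation}\label{eq:extremal}
|M_l|\leq e^{-D(l-j)}|M_j|\qquad\text{for all }l\geq0.
\end{equation}
By \eqref{eq:uniform}, both \(t_j\) and \(s_j\) tend to infinity.
Take \(T=t_j\) and \(r=r_0t_j^{-\kappa}\).

We claim that \(\eps_j\to0\). Fix \(b\in(0,1)\). By
\eqref{eq:levels}, \eqref{eq:extremal} and the inclusion
\(M_j\subset\{t>bt_j\}\),
\begin{align*}
\left(\frac{[\omega]_r}{t_j}\right)^{4n}
&\leq Cb^{4n}+r^{-n}\Bigl(|\{t>bt_j\}|
+\sum_{l\geq j}e^{4n(l+1-j)}|M_l|\Bigr)\\
&\leq Cb^{4n}+Ct_j^{n\kappa}|\{t>bt_j\}|
\leq Cb^{4n}+\frac{C\Lambda t_j^{n\kappa}}{\Phi_L(bt_j)}.
\end{align*}
The last term tends to zero by \eqref{eq:uniform}. If \(\kappa=0\),
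the same computation gives
\[
\left(\frac{[\sigma]_r}{s_j}\right)^{4n}
\leq Cb^{4n}+C|\{s>bs_j\}|
\leq Cb^{4n}+\frac{C\Lambda}{\Phi_L(t')},
\]
where \(\Phi_L'(t')=bs_j\). Again the last term tends to zero by
\eqref{eq:uniform}. Since \(b\) is arbitrary, the claim follows.

In particular, \eqref{eq:scale} eventually holds, and
\(\eps_{j-1}\leq e\,\eps_j\to0\). We apply
Proposition~\ref{prop:energy} with \(\psi'=\mathbf 1_{(j-1,j)}\).
By \eqref{eq:levels} and \eqref{eq:extremal},
\begin{gather*}
\int_M\psi\mu\geq e^j|M_j|,\qquad
\int_M\psi'\mu\leq e^j|M_{j-1}|\leq e^{j+D}|M_j|,\\
\int_M\psi\mu(1+t)^{2\kappa}
\leq\sum_{l\geq j-1}e^{l+1}(1+t_{l+1})^{2\kappa}|M_l|
\leq Ce^{j+D}t_j^{2\kappa}|M_j|.
\end{gather*}
As \(r^2t_j^{2\kappa}=r_0^2\), inequality \eqref{eq:energy} reduces
to \(1\leq Ce^{2D}\eps_{j-1}^2\). This is a contradiction.
\end{proof}

\section{The supremum estimate}\label{sec:sup}

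Theorem~\ref{thm:estimate} is the case \(L=\infty\) of the next
statement.

\begin{proposition}\label{prop:sup}
There are \(C_*\) and \(L_*\) such that every \(L\)-solution with
\(L_*\leq L\leq\infty\) satisfies \(\sup_M|\omega|\leq C_*\).
\end{proposition}

\begin{proof}
Put \(b=1/(8n)\) and \(\chi=n/(n-1)\). By
Proposition~\ref{prop:decay} and \eqref{eq:levels}, for all large
\(L\),
\begin{equation}\label{eq:moments}
\int_M\left(t^{4n}+s^{4n}+\mu^{1/b}+\mu(1+t)^{2/b}\right)\leq C.
\end{equation}
Hence \([\omega]_r+[\sigma]_r\leq Cr^{-1/4}\). We can therefore fix
\(T\), independent of the solution, so that \eqref{eq:scale} holds.
By \eqref{eq:uniform}, \(\eps_j\leq\eps_*\) whenever \(j\) and \(L\)
exceed a fixed constant. We consider only such \(j\) and \(L\).

Let \(\psi\leq1\) be a weight of height \(j\), and set
\(S=\int_M\psi\mu\). H\"older's inequality and \eqref{eq:moments}
give \(\int_M\psi\mu(1+t)^{2\kappa}\leq CS^{1-b}\). Then
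\eqref{eq:energy} gives \(S^{1+b}\leq C\int_M\psi'\mu\), so
\begin{equation}\label{eq:layer}
\int_M\psi\mu(1+t)^{2\kappa}
\leq C\left(\int_M\psi'\mu\right)^{(1-b)/(1+b)}.
\end{equation}

We measure levels by the strictly increasing function
\[
y(\tau)=\int_j^\tau\min\{\vartheta,1-\vartheta\},
\qquad\text{and set }\ell_j=y(j+1)\in(0,1/2].
\]
For \(l\geq0\), let
\[
y_l=(1-2^{-l})\ell_j,\qquad \lambda_l=2^{l+1}/\ell_j,\qquad
\Omega_l=\{x\in M_j:y(\tau(x))>y_l\}.
\]
Then \(\Omega_0=M_j\), and \(M_{j+1}\subset\Omega_l\) for every \(l\).
Define a weight \(\psi_l\) by
\[
\psi_l'=\lambda_l\min\{\vartheta,1-\vartheta\}
\mathbf 1_{\{y_l<y<y_{l+1}\}}.
\]
It vanishes outside \(\Omega_l\) and equals \(1\) on \(\Omega_{l+1}\).
Since \(\mu\geq1\) on \(M_j\),
\[
|\nabla\psi_l|^2\leq\lambda_l\psi_l'\mu
\left(\vartheta|\iota_{\nabla\tau}\nu|^2
+(1-\vartheta)|d\tau\wedge\nu|^2\right).
\]
By \eqref{eq:moments}, we also have
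\(\int_M\psi_l'\mu\leq C\lambda_l|\Omega_l|^{1-b}\). Since
\((1-b)^2/(1+b)\geq1-3b\), inequalities \eqref{eq:caccioppoli} and
\eqref{eq:layer} imply
\[
\int_M\left(|\nabla\psi_l|^2+\psi_l^2\right)
\leq C\lambda_l^2|\Omega_l|^{1-3b}.
\]
The embedding \(W^{1,2}(M)\subset L^{2\chi}(M)\) now yields
\[
|\Omega_{l+1}|\leq C\,4^{\chi l}\ell_j^{-2\chi}|\Omega_l|^{1+\gamma},
\qquad \gamma=\chi(1-3b)-1>0.
\]
By induction, \(|\Omega_l|\leq4^{-\chi l/\gamma}|\Omega_0|\) if
\(|\Omega_0|\leq c\,\ell_j^{2\chi/\gamma}\), where \(c>0\) is
independent of \(j\) and \(L\). As \(M_{j+1}\) is open, we conclude
that
\begin{equation}\label{eq:criterion}
|M_j|\leq c\,\ell_j^{2\chi/\gamma}\implies M_{j+1}=\emptyset.
\end{equation}

It remains to choose the layer. Compute \(\ell_j\) and \(t_j\) for the
original integrand \(\Phi\). When \(s,t\geq1\), \eqref{eq:split} gives
\[
\min\{\vartheta,1-\vartheta\}\,d\tau
=\min\left\{\frac{\Phi''}s,\frac1t\right\}dt
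\geq\frac{\min\{\Phi'',1\}}{\mu}\,dt.
\]
Thus \eqref{eq:mild} implies \(\sum_je^{(m+1)j}\ell_j=\infty\), and
so \(\ell_j\geq e^{-(m+2)j}\) for infinitely many \(j\).
Fix \(D>\max\{4n+1,2\chi(m+2)/\gamma\}\). Then fix one such \(j\),
large enough that
\[
C_De^{-Dj}\leq c\,\ell_j^{2\chi/\gamma}.
\]
For \(L\geq t_{j+1}\), the integrands \(\Phi_L\) and \(\Phi\) have the
same \(\ell_j\) and \(t_{j+1}\). For all large \(L\),
Proposition~\ref{prop:decay} and \eqref{eq:criterion} therefore give
\(\sup_M|\omega|\leq t_{j+1}\).
\end{proof}

\section{Local regularity}\label{sec:local}

Set \(\theta=1/(20n)\). We call an integrand \emph{tame} if, for all
large \(t\),
\[
\rho'\geq0,\qquad t\leq\rho^\theta,\qquad\Phi''\leq\rho^{1+\theta}.
\]
The integrand \(e^{t^2/2}-1\) is tame, and so is \(\Phi_L\) for
\(L<\infty\). The results of this section are qualitative, and their
constants may depend on the integrand and on the solution. For a tame
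integrand and all \(0\leq t'\leq t\),
\begin{equation}\label{eq:tame}
\begin{gathered}
c\leq\rho(t')\leq C\rho(t),\qquad \Phi''\geq c\rho,\\
1+t\leq C\rho^\theta,\qquad(1+t)|\rho'|\leq C\rho^{1+\theta}.
\end{gathered}
\end{equation}
Let \(J(\xi)=\rho(|\xi|)\xi\) and \(Q=\rho(|\xi|)+\rho(|\xi'|)\).
Then
\begin{equation}\label{eq:monotone}
\begin{gathered}
(J(\xi)-J(\xi'))\cdot(\xi-\xi')\geq cQ|\xi-\xi'|^2,\\
|J(\xi)-J(\xi')|\leq CQ^{1+\theta}|\xi-\xi'|.
\end{gathered}
\end{equation}
The second inequality follows from \eqref{eq:tame}. The first holds on
bounded sets by uniform convexity. Its left side equals
\[
\tfrac12Q|\xi-\xi'|^2
+\tfrac12\bigl(\rho(|\xi|)-\rho(|\xi'|)\bigr)(|\xi|^2-|\xi'|^2),
\]
and the last product is nonnegative when \(|\xi|\) or \(|\xi'|\) is
large.

\begin{proposition}\label{prop:local}
Let \(\Phi\) be tame, and let \(\omega\) be a form with values in a
Euclidean space, defined on a coordinate ball \(U\). Suppose that
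\(\rho t^2\in L^1(U)\), and that the distributions \(d\omega\) and
\(\delta\sigma\) are functions with
\begin{equation}\label{eq:structure}
|d\omega|\leq K(1+t)^2,\qquad|\delta\sigma|\leq K\rho(1+t)^2.
\end{equation}
Then \(\omega\in W^{1,2}_{\mathrm{loc}}\), and \(\omega\) is locally
H\"older continuous. If \(\omega\), \(d\omega\) and \(\delta\sigma\)
belong to \(C^{j,a}_{\mathrm{loc}}\), with \(j\geq0\) and \(0<a<1\),
then \(\omega\in C^{j+1,a}_{\mathrm{loc}}\).
\end{proposition}

The proof first gains integrability from fractional differentiability,
as in \cite{ELM}, using averaged differences of the kind studied in
\cite{BBM}. We then use Moser iteration with an ellipticity ratio that
grows much more slowly than the iterated function, as in
\cite{Lie,Mar,JZ}. The passage from boundedness to continuity follows
the method of \cite{U1}.

\begin{proof}
We work on relatively compact subsets of \(U\). A dot denotes the
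Euclidean inner product. Choose a smooth invertible matrix field \(S\)
such that the \(g\)-norm of any form \(\alpha\) is the Euclidean norm
of \(S\alpha\). Put
\[
\xi=S\omega,\qquad \sigma_0=\sqrt{\det g}\,S^TJ(\xi).
\]
Then \(\ip{\sigma}{\alpha}\,dV_g=\sigma_0\cdot\alpha\,dx\), so
\(|\delta_0\sigma_0|\leq C|\delta\sigma|\).

\medskip\noindent\emph{Step 1: \(\rho\in L^{1+6\theta}_{\mathrm{loc}}\).}
Fix a cutoff \(0\leq\eta\leq1\), and set \(\alpha=\eta\omega\) and
\(\beta=\eta\sigma_0\). By \eqref{eq:tame} and \eqref{eq:structure},
\begin{equation}\label{eq:ab}
|\alpha|+|d\alpha|\leq C(1+t)^2\in L^{10n},\qquad
|\beta|+|\delta_0\beta|\leq C\rho(1+t)^2\in L^1.
\end{equation}
For small \(\eps>0\), let
\[
\varphi(z)=\frac{|z|^{1-n}}{\eps|S^{n-1}|}\mathbf 1_{\{|z|<\eps\}},
\qquad X(z)=(\eps-|z|)\varphi(z)\frac z{|z|}.
\]
Then \(\int\varphi=1\), and \(\divg X+\varphi\) is the Dirac mass at
the origin. Hence the operator
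\(\mathcal H\alpha=\sum_l\iota_{\partial_l}(X^l*\alpha)\) satisfies
\(d\mathcal H\alpha+\mathcal Hd\alpha=\alpha-\varphi*\alpha\).
Writing \(\Delta f=f(y)-f(x)\), we obtain
\begin{equation}\label{eq:divcurl}
I:=\frac12\iint\varphi(x-y)\,\Delta\alpha\cdot\Delta\beta\,dx\,dy
=\int\delta_0\beta\cdot\mathcal H\alpha+\int\beta\cdot\mathcal Hd\alpha,
\end{equation}
because both sides equal \(\int\beta\cdot(\alpha-\varphi*\alpha)\).

To justify the integration by parts, replace \(\alpha\) by a
mollification \(\tilde\alpha\). By \eqref{eq:ab}, the forms
\(\mathcal H\tilde\alpha\), \(\mathcal Hd\tilde\alpha\) and
\(\varphi*\tilde\alpha\) converge uniformly. If \(\tilde t\) is the
corresponding mollification of \(t\), convexity gives
\[
|\beta\cdot\tilde\alpha|\leq Cs\tilde t\leq C\bigl(\mu+\Phi(\tilde t)\bigr).
\]
The right side is uniformly integrable by Jensen's inequality. Thus
\(\beta\cdot\tilde\alpha\to\beta\cdot\alpha\) in \(L^1\), which proves
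\eqref{eq:divcurl}.

From now on, \(x\) and \(y\) lie in a fixed compact neighborhood of
the support of \(\eta\), and \(|x-y|<\eps\). Put
\(Q=\rho(x)+\rho(y)\) and \(\bar t=1+t(x)+t(y)\leq CQ^\theta\).
With \(\eta\), \(S\) and \(g\) evaluated at \(x\),
\begin{equation}\label{eq:differences}
\begin{split}
\Delta\alpha&=\eta S^{-1}\Delta\xi+O(\eps\bar t),\\
\Delta\beta&=\eta\sqrt{\det g}\,S^T\Delta J(\xi)+O(\eps Q\bar t).
\end{split}
\end{equation}
Therefore \eqref{eq:monotone} gives
\begin{equation}\label{eq:Y}
\begin{split}
Y&:=\iint\varphi\,\eta^2Q|\Delta\xi|^2\\
&\leq C|I|+C\iint\varphi\left(\eps\eta\bar t
\bigl(|\Delta J(\xi)|+Q|\Delta\xi|\bigr)+\eps^2Q\bar t^{\,2}\right).
\end{split}
\end{equation}
The last integral is at most \(C\eps\iint\varphi Q\bar t^{\,2}\).
This is at most \(C\eps\), since \(Q\bar t^{\,2}\) is bounded by a
constant times the sum of the values of \(\rho(1+t)^2\) at \(x\) and
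\(y\). By \eqref{eq:ab} and H\"older's inequality,
\(|\mathcal H\alpha|+|\mathcal Hd\alpha|\leq C\eps^{9/10}\).
Hence \(Y\leq C\eps^{9/10}\).

For \(v=\rho^{1/2-\theta}\), \eqref{eq:tame} gives
\(|\Delta v|^2\leq CQ|\Delta\xi|^2\). Also,
\(\varphi\geq c\eps^{-n}\) on \(B_\eps\). Summing over dyadic \(\eps\),
we find that
\(v\in W^{1/4,2}_{\mathrm{loc}}\subset L^{4n/(2n-1)}_{\mathrm{loc}}\).
This proves the assertion, because
\[
\Bigl(\frac12-\theta\Bigr)\frac{4n}{2n-1}
=1+\frac4{5(2n-1)}>1+6\theta.
\]

\medskip\noindent\emph{Step 2: \(\rho|\nabla\omega|^2\in L^1_{\mathrm{loc}}\).}
The kernel \(X\) is odd, and \(|X|\leq\eps\varphi\). We move
\(\mathcal H\) onto \(\beta\) in the last term of \eqref{eq:divcurl}
and obtain
\[
|I|\leq C\eps\iint\varphi\bigl(|\delta_0\beta(x)||\Delta\alpha|
+|d\alpha(x)||\Delta\beta|\bigr).
\]
Insert this in \eqref{eq:Y}, and use \eqref{eq:monotone},
\eqref{eq:ab} and \eqref{eq:differences}. The result is
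\[
Y\leq C\iint\varphi\,Q^{1+3\theta}\bigl(\eps\eta|\Delta\xi|+\eps^2\bigr)
\leq\frac Y2+C\eps^2\iint\varphi\,Q^{1+6\theta}.
\]
By Step 1, \(Y\leq C\eps^2\). The mollification \(\xi_\eps\) at scale
\(\eps\) satisfies
\[
|\nabla\xi_\eps(x)|^2\leq C\eps^{-2}\int\varphi(x-y)|\Delta\xi|^2\,dy.
\]
Thus \(\int\eta^2\rho|\nabla\xi_\eps|^2\leq C\). It follows that
\(\omega\in W^{1,2}_{\mathrm{loc}}\), and Fatou's lemma gives the
assertion.

\medskip\noindent\emph{Step 3: \(\omega\in L^\infty_{\mathrm{loc}}\).}
By Steps 1 and 2, \(\rho^{1+\theta}|\nabla\omega|\) is locally
integrable. So \(\sigma\in W^{1,1}_{\mathrm{loc}}\), and its
derivatives are given by the chain rule. Define \(Z\) by \eqref{eq:Z},
using the trivial connection. Then
\(|Z|\leq Ct|\nabla\omega|\in L^2_{\mathrm{loc}}\), and
\eqref{eq:divZ} holds in distributions by approximation in
\(W^{1,2}\). Identity \eqref{eq:bochner} holds almost everywhere.
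With \eqref{eq:tame} and \eqref{eq:structure}, it gives
\[
\rho\divg Z+\ip Z{\nabla\rho}\geq c\rho|\nabla\omega|^2-C\rho^{1+6\theta}.
\]

Let \(\zeta=\eta^2\psi(t)\), where \(\psi\geq0\) is Lipschitz and is
constant for large \(t\). Test \eqref{eq:divZ} with
\(\zeta\rho(\min\{t,R\})\), and let \(R\to\infty\). Both
\(\rho|Z||\nabla\zeta|\) and \(\zeta\rho|\divg Z|\) are integrable, so
the contribution of \(\{t\geq R\}\) tends to zero. We obtain
\begin{equation}\label{eq:weak}
\int\ip{\rho Z}{\nabla\zeta}+c\int\zeta\rho|\nabla\omega|^2
\leq C\int\zeta\rho^{1+6\theta}.
\end{equation}
Put \(h=t^2/2\). Substituting
\(\rho\,\delta\omega=\delta\sigma+\iota_{\nabla\rho}\omega\) in
\eqref{eq:Z}, we get \(\rho Z=B\nabla h+V\), where
\[
\ip{BX}{X'}=\rho\ip X{X'}+t\rho'\ip{\iota_X\nu}{\iota_{X'}\nu},
\qquad|V|\leq C\rho t(1+t)^2.
\]
The eigenvalues of \(B\) lie between \(\rho\) and \(\Phi''\).

Fix \(t_*\) so large that \(\varrho(t)=\rho(\max\{t,t_*\})\) is
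nondecreasing and at least \(1\). It is comparable with \(\rho\).
For \(b\geq0\), take \(\psi(t)=\varrho(\min\{t,R\})^b\). Then
\(0\leq t\psi'\leq Cb\psi\rho^\theta\), and
\[
\ip{\rho Z}{\nabla\psi}\geq\psi'\bigl(c\rho t|\nabla t|^2-|V||\nabla t|\bigr)
\geq-C\psi'\rho t(1+t)^4\geq-Cb\psi\rho^{1+5\theta}.
\]
In \eqref{eq:weak}, we estimate the term containing \(\nabla\eta\) by
\(|Z|\leq Ct|\nabla\omega|\) and Young's inequality. Letting
\(R\to\infty\), we find
\[
\int\eta^2\varrho^{b+1}|\nabla\omega|^2
\leq Cq\int(\eta^2+|\nabla\eta|^2)\varrho^{q},\qquad q=b+1+6\theta.
\]
By \eqref{eq:tame},
\(|\nabla\varrho^{(q-8\theta)/2}|^2\leq Cq^2\varrho^{b+1}|\nabla\omega|^2\).
With \(\chi=n/(n-1)\), the Sobolev inequality gives
\[
\left(\int\eta^{2\chi}\varrho^{\chi(q-8\theta)}\right)^{1/\chi}
\leq Cq^3\int(\eta^2+|\nabla\eta|^2)\varrho^q.
\]
Start from \(q_0=1+6\theta\), and set \(q_{l+1}=\chi(q_l-8\theta)\).
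Then \(q_l=2/5+\chi^l(q_0-2/5)\). Let \(I_l\) be the integral of
\(\varrho^{q_l}\) over concentric balls of radius \((1+2^{-l})r\).
We have \(I_{l+1}\leq(C^{l+1}I_l)^\chi\), so \(I_l^{1/\chi^l}\) is
bounded. Hence \(\varrho\), and with it \(\omega\), is bounded on the
ball of radius \(r\).

\medskip\noindent\emph{Step 4: at every point,
\(r^{2-n}\int_{B_r}|\nabla\omega|^2\to0\).}
The matrix \(B\) is now uniformly elliptic, \(V\) is bounded, and
\eqref{eq:weak} says that
\begin{equation}\label{eq:subsolution}
\divg(B\nabla h+V)\geq c|\nabla\omega|^2-C.
\end{equation}
Testing with \(\eta^2\) gives
\(\int_{B_{2r}}|\nabla\omega|^2\leq Cr^{n-2}\). Let \(H(r)\) be the
essential supremum of \(h\) on \(B_r\), and put \(v=H(4r)-h\).
This is a nonnegative supersolution on \(B_{4r}\) of an equation with
bounded data. The weak Harnack inequality \cite[Theorem~8.18]{GT}
gives
\[
\fint_{B_{2r}}v\leq C\bigl(H(4r)-H(r)+r\bigr)\longrightarrow0.
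\]
For fixed \(0<\lambda<1\), testing \eqref{eq:subsolution} with
\(\eta^2(\lambda-v)_+\) gives
\[
\int_{B_{2r}\cap\{v<\lambda\}}|\nabla h|^2\leq C(\lambda^2r^{n-2}+r^n).
\]
The rest of \(B_{2r}\) has volume \(o(r^n)\). Applying the
Cauchy--Schwarz inequality on both parts, we get
\(\limsup r^{1-n}\int_{B_{2r}}|\nabla h|\leq C\lambda\), so this limit
is zero. Finally, testing \eqref{eq:subsolution} with a cutoff gives
\[
\int_{B_r}|\nabla\omega|^2\leq\frac Cr\int_{B_{2r}}(|\nabla h|+1)
=o(r^{n-2}).
\]

\medskip\noindent\emph{Step 5: continuity and higher regularity.}
Write \(\sigma_0=\mathcal J(x,\omega)\). On the range under
consideration, the matrices \(\mathcal Q=D_\omega\mathcal J\) lie in a
compact set of positive definite matrices. The constant coefficient
system
\begin{equation}\label{eq:linear}
dv=0,\qquad\delta_0(\mathcal Qv)=0
\end{equation}
has injective symbol. Indeed, if \(|z|=1\), \(z\wedge v=0\) and
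\(\iota_z\mathcal Qv=0\), then \(v=z\wedge\iota_zv\), and so
\(\mathcal Qv\cdot v=0\). Hence there is \(C_0\) such that solutions
of \eqref{eq:linear} satisfy
\[
\fint_{B_\lambda}|v-v_{B_\lambda}|^2\leq C_0\lambda^2\fint_{B_1}|v|^2,
\qquad0<\lambda<\tfrac12,
\]
where the subscript denotes the mean. Fix \(\lambda\) with
\(C_0\lambda^2+\lambda<1/2\), and set
\[
\mathcal X(x,r)=\fint_{B_r(x)}|\omega-\bar\omega|^2+r,
\qquad\bar\omega=\omega_{B_r(x)}.
\]
Apply the Euclidean identity
\(\int\nabla\alpha\cdot\nabla\beta=\int d\alpha\cdot d\beta
+\int\delta_0\alpha\cdot\delta_0\beta\) to
\(\alpha=\eta(\omega-\bar\omega)\) and
\(\beta=\eta(\sigma_0-\mathcal J(x,\bar\omega))\). Since \(d\omega\)
and \(\delta_0\sigma_0\) are bounded, Young's inequality gives
\begin{equation}\label{eq:reverse}
r^2\fint_{B_{r/2}(x)}|\nabla\omega|^2\leq C\mathcal X(x,r).
\end{equation}

We claim that \(\mathcal X(x,\lambda r)\leq\mathcal X(x,r)/2\)
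whenever \(\mathcal X(x,r)\) is small enough. Otherwise this fails
along a sequence of balls with \(\eps^2=\mathcal X(x,r)\to0\).
The forms \(v=(\omega(x+r\,\cdot)-\bar\omega)/\eps\) satisfy
\(\fint_{B_1}|v|^2\leq1\). By \eqref{eq:reverse}, a subsequence
converges weakly in \(L^2(B_1)\) and strongly in \(L^2(B_{1/2})\).
We have \(r/\eps\leq\eps\), and
\[
\eps^{-1}\bigl(\sigma_0(x+r\,\cdot)-\mathcal J(x,\bar\omega)\bigr)
=D_\omega\mathcal J(x,\bar\omega)v+O(\eps+\eps|v|^2).
\]
So the limit solves a system \eqref{eq:linear}. Therefore
\(\limsup\mathcal X(x,\lambda r)/\eps^2\leq C_0\lambda^2+\lambda<1/2\),
a contradiction.

By Step 4 and the Poincar\'e inequality, the smallness condition holds
at each \(x\) for some \(r\). It then holds at nearby centers with the
same \(r\). Iteration and Campanato's criterion show that \(\omega\)
is H\"older continuous near \(x\).

Finally, suppose that \(\omega,d\omega,\delta\sigma\in C^{j,a}\).
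Expanding \((d\omega,\delta_0\sigma_0)\) gives a system
\(\mathcal A\nabla\omega=f\) with injective symbol, where
\(\mathcal A,f\in C^{j,a}\). Thus
\(\divg(\mathcal A^T\mathcal A\nabla\omega)=\divg(\mathcal A^Tf)\)
satisfies the Legendre--Hadamard condition. Schauder theory for
\(W^{1,2}\) solutions of such systems \cite[Chapter~5]{GM} gives
\(\nabla\omega\in C^{j,a}_{\mathrm{loc}}\).
\end{proof}

\begin{corollary}\label{cor:smooth}
Let \(\Phi\) be tame and \(q>n\). Let \(\omega\) be a weakly closed
form on \(M\), the differential of a map \(u\in W^{1,q}(M,N)\), or
the curvature of a \(W^{1,q}\) connection on \(P\). Suppose that
\(\rho|\omega|^2\in L^1\) and that the Euler--Lagrange equation of
\(\En\) holds in distributions. Then the form or the map is smooth,
and the connection is smooth after a \(W^{2,q}\) gauge transformation.
\end{corollary}

\begin{proof}
For forms, apply Proposition~\ref{prop:local} repeatedly. For maps,
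embed \(N\) isometrically in a Euclidean space. Then \(d\omega=0\),
and \(\delta\sigma\) equals \(\rho\) times a quadratic expression in
\(du\) whose coefficients are smooth functions of \(u\). So
\eqref{eq:structure} holds, and the same induction applies.

For connections, use \eqref{eq:gauge} on a small ball. Then \(\Gamma\)
is H\"older continuous. By the Bianchi identity and the equation,
\(dF\) and \(\delta\sigma\) are bilinear in \((\Gamma,F)\) and
\((\Gamma,\sigma)\), respectively. Thus \eqref{eq:structure} holds,
and \(F\) is H\"older continuous. If \(\Gamma,F\in C^{j,a}\), then
\(F\in C^{j+1,a}\) by Proposition~\ref{prop:local}. Also,
\(\Gamma\in C^{j+1,a}\), because \(d\Gamma=F-\Gamma\wedge\Gamma\) and
\(\delta_0\Gamma=0\). So \(\Gamma\) is smooth.

The transition functions between these gauges solve
\(d\gamma=\gamma\Gamma'-\Gamma\gamma\), and are therefore smooth.
They define a smooth bundle with a smooth connection, together with a
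\(W^{2,q}\) isomorphism to \(P\). Continuously isomorphic bundles are
smoothly isomorphic. Composing the two isomorphisms gives the required
gauge transformation.
\end{proof}

\section{Existence theorems}\label{sec:existence}

\begin{proof}[Proof of Theorems~\ref{thm:hodge} and~\ref{thm:existence}]
We treat the three problems together. A smooth critical point
satisfies the first three conditions of \eqref{eq:system}, with a
fixed \(K\), for the following choices:
\[
\begin{array}{llll}
\text{forms:}&E=M\times\R,&&\kappa=0,\\
\text{connections:}&E=\operatorname{ad}P,&\omega=F_A,&\kappa=1/2,\\
\text{maps:}&E=u^*TN,&\omega=du,&\kappa=1.
\end{array}
\]

For \(L<\infty\), the energy \(\En_L\) defined by \(\Phi_L\) has a
convex integrand of \(p\)-growth, and \(p>n\). The direct method
therefore gives a minimizer \(\omega_L\). For forms, we minimize over
the \(L^p\) closure of the class, on which the harmonic projection is
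constant. For maps, we minimize in \(W^{1,p}\), where weak convergence
preserves homotopy classes. For connections, we use Uhlenbeck's
compactness theorem \cite[Theorem~1.5]{U2}: a sequence of \(W^{1,p}\)
connections on \(P\) with curvature bounded in \(L^p\) has, after
gauge transformations, a weakly convergent subsequence.

In each case the minimizer is a weak solution. By
Corollary~\ref{cor:smooth}, we may take it to be smooth. Fix a smooth
competitor \(\omega^0\) and a number \(\Lambda>\En(\omega^0)\). For
\(L\geq\sup|\omega^0|\), we have \(\En_L(\omega_L)\leq\Lambda\), so
\(\omega_L\) is an \(L\)-solution. By Proposition~\ref{prop:sup},
\[
\sup_M|\omega_L|\leq C_*\qquad\text{for all }
L\geq L_1:=\max\{1,L_*,C_*,\sup|\omega^0|\}.
\]
Given any smooth competitor \(\omega'\), choose
\(L\geq\max\{L_1,\sup|\omega'|\}\). Then
\[
\En(\omega_{L_1})=\En_{L_1}(\omega_{L_1})\leq\En_{L_1}(\omega_L)
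=\En_L(\omega_L)\leq\En_L(\omega')=\En(\omega').
\]
Thus \(\omega_{L_1}\) is a smooth minimizer of \(\En\).

For uniqueness in Theorem~\ref{thm:hodge}, let \(\omega\) and
\(\omega'\) be cohomologous smooth solutions. Then
\(\int_M\ip{\sigma-\sigma'}{\omega-\omega'}=0\), and strict convexity
forces \(\omega=\omega'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let \(\Phi(t)=e^{t^2/2}-1\). Case (2) is contained in
Corollary~\ref{cor:smooth}, so it suffices to show that (1) implies
(2). Adding a small smooth form to \(A\) might make the energy
infinite, so we vary \(A\) towards smooth connections instead.

Let \(A'\) be a smooth connection. The form \(a=A'-A\) is bounded, and
for \(0<\lambda<1\),
\[
F_{A+\lambda a}=(1-\lambda)F_A+\lambda G_\lambda,\qquad
G_\lambda=F_{A'}-(1-\lambda)\,a\wedge a.
\]
By convexity,
\[
\frac{\Phi(|F_{A+\lambda a}|)-\Phi(|F_A|)}\lambda
\leq\Phi(|G_\lambda|)\leq C.
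\]
These quotients have nonnegative integrals. As \(\lambda\downarrow0\),
they converge pointwise to \(\ip{\sigma}{d_Aa}=\ip{\sigma}{G_0-F_A}\).
Fatou's lemma gives
\begin{equation}\label{eq:variational}
\int_M\ip{\sigma}{d_A(A'-A)}\geq0.
\end{equation}
Since \(G_0\) is bounded, \(\ip{\sigma}{G_0-F_A}\leq C-\mu/2\). Hence
\(\mu=e^{|F_A|^2/2}|F_A|^2\) is integrable. Now replace \(A'\) by
\(A'+c\phi\) in \eqref{eq:variational}, where \(\phi\) is smooth, and
let \(c\to\pm\infty\). This gives \(\int_M\ip{\sigma}{d_A\phi}=0\),
so (2) holds.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:hodge} fails without \eqref{eq:superlinear}. Take
\(\Phi(t)=\sqrt{1+t^2}-1\), which satisfies \eqref{eq:mild}. Give
\(S^2\times S^1\) the metric \(g_{S^2}+f^2dz^2\), where \(f\) is a
function on \(S^2\) that attains its minimum value \(1\) at a single
nondegenerate point. A smooth solution of degree two is unique in its
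class, so it is invariant under the isometries of \(S^1\). It
therefore equals \(w\,dV_{S^2}\) for a function \(w\) on \(S^2\).
The equation says that \(f\Phi'(w)\) is constant, and this constant has
modulus less than \(1\). Thus \(|w|\leq(f^2-1)^{-1/2}\in L^1(S^2)\),
and large classes contain no smooth solution.

Theorem~\ref{thm:existence} can fail at conformal growth. Let
\(\Phi(t)=t^2/2\). There is no harmonic map of degree one from \(T^2\)
to \(S^2\) \cite{EW}. Likewise, the \(SU(2)\)-bundle with \(c_2=1\)
over \(\mathbb{CP}^2\) with the Fubini--Study metric has no
anti-self-dual connection \cite[Section~4.1]{DK}. Concentrated
instantons approach the topological lower bound for the energy, so
this bundle has no minimizer.
\end{remark}

\end{document}
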